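\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\st}{\preccurlyeq}
\newcommand{\pleq}{\leq_{\mathrm{pp}}}
\newcommand{\wleq}{\leq^{\mathrm{weak}}_{\mathrm{pp},\infty}}
\newcommand{\rmod}{R\text{-}\mathrm{Mod}}
\newcommand{\zmod}{\mathbb{Z}\text{-}\mathrm{Mod}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\Lat}{\mathscr{L}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
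\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $R$ be a ring. Hyttinen, Mazari-Armida and Paolini introduced the lattice $\Lat_R$ of relations that make the class of all $R$-modules an abstract elementary class in which direct summands are strong. We give short, self-contained proofs of their main theorems. Stability below purity and stability above purity both follow from one closure argument and a count of kernels. For abelian groups, the failure of amalgamation above weak infinitary purity is witnessed by $\prod_p\Z/p\Z$ and a countable subgroup, and it holds without the assumption that the relation is positive syntactic.
\end{abstract}

\title[Short proofs for the lattice of AECs of modules]{Short proofs for the lattice of abstract elementary classes of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
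\tableofcontents

\section{Introduction}

Shelah's abstract elementary classes (AECs) \cite{baldwin,shelah} allow one to do model theory with a class of structures and a notion of strong submodel, without reference to a logic. For modules the usual notion of strong submodel is purity. Hyttinen, Mazari-Armida and Paolini \cite{HMP} fix the class of all $R$-modules and let this notion vary. The resulting relations form a lattice $\Lat_R$, with a sublattice $\Lat^1_R$ below purity and a sublattice $\Lat^2_R$ above it.

We reprove the three theorems stated in the introduction of \cite{HMP}, using no result of that paper. The simplification lies mainly in the stability theorem and in the failure of amalgamation. All terms are defined in Section~\ref{prelim}.

\begin{theorem}[Corollary~\ref{cor-stable}]\label{main-stable}\
\begin{enumerate}[(1)]
\item Let $\Sigma$ be a set of first-order pp-formulas, for instance a pleasant set. Then $(\rmod,\leq_\Sigma)$ is $\theta$-stable for every infinite $\theta$ with $\theta^{\card(R)+\aleph_0}=\theta$.
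\item Let $\st$ be E-nice, and let $(\mathbf K,\st)$ be an AEC of $R$-modules closed under submodules. Then $(\mathbf K,\st)$ is stable. In particular, $(\rmod,\st)$ is stable for every E-nice ${\st}\in\Lat^2_R$.
\end{enumerate}
\end{theorem}

In \cite{HMP} the two parts have separate proofs. Part (1) is obtained for pleasant $\Sigma$ from amalgamation, a syntactic description of Galois types and a count of pp-types. Part (2) is obtained from a chain of length $(2^\lambda)^+$, Fodor's lemma and a comparison of pushouts. Here a single argument gives both parts, in the same cardinals. Given a strong extension $B$ of $A$ and $b\in B$, we close $\{b\}$ under witnesses to get a small module $C$ with $A+C$ strong in $B$. The type of $b$ is then determined by the linear relations between $A$ and generators of $C$, and these relations form a small set.

The existence of $C$ is Claim~1 in the proof of \cite[Theorem~4.38]{HMP}. Our direct proof of it adapts the closure used to prove local character for pure embeddings by Mazari-Armida \cite[\S4]{maz} and by Mazari-Armida and Trlifaj \cite[Lemma~3.16]{MT}; see \cite{CP} for $\mu$-purity. The underlying use of cosets goes back to Baur and Fisher (see \cite[Theorem~3.1]{prest}). More recently, stability of classes of modules has been derived from general criteria, by Cox \cite{cox} using elementary submodels of the universe and by Beard and Mazari-Armida \cite{BM} using independence relations. The proof below needs neither tool. We have seen only excerpts of \cite{BM}, and do not claim that Theorem~\ref{main-stable} lies outside its scope.

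\begin{theorem}\label{main-AP}\
\begin{enumerate}[(1)]
\item (Lemma~\ref{AP}) If $\st$ is pleasant, then $(\rmod,\st)$ has amalgamation.
\item (Theorem~\ref{no-AP}) If ${\st}\in\Lat_\Z$ lies above $\wleq$, then $(\zmod,\st)$ fails amalgamation.
\end{enumerate}
\end{theorem}

Part (2) is proved in \cite[Theorem~5.17]{HMP} under the further assumption that $\st$ is positive syntactic, that is, defined by infinitary pp-formulas. That proof reduces to pushouts, and then studies two subgroups of $\prod_i\Z/p_i\Z$ given by recurrences along a rapidly growing sequence of primes. We keep the product and the way smoothness is used there, but we take one group to be the whole product and the other to be countable. This removes the recurrences, the growth estimates, the reduction to pushouts and the extra assumption.

\begin{theorem}\label{main-lattice}\
\begin{enumerate}[(1)]
\item (Proposition~\ref{size}) $|\Lat^1_\Z|\leq 2^{2^{\aleph_0}}$.
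\item (Proposition~\ref{antichain}) $\Lat^1_\Z$ contains an antichain of cardinality $2^{\aleph_0}$.
\item (Theorem~\ref{class}) $\Lat_\Z$ contains a strictly increasing chain indexed by all infinite cardinals, and so is a proper class.
\end{enumerate}
\end{theorem}

We claim no new idea for Theorem~\ref{main-AP}(1) or Theorem~\ref{main-lattice}. Their proofs follow \cite{HMP}, except that standard direct arguments replace the appeals to Shelah's presentation theorem, to infinitary formulas and to the structure theory of $p$-groups.

Section~\ref{prelim} fixes the definitions, Section~\ref{general} treats an arbitrary ring, and Section~\ref{integers} treats abelian groups.

\section{Preliminaries and basic results}\label{prelim}

\subsection{Model theory of modules}

Modules are left modules over a ring $R$ with identity, and $A\leq B$ means that $A$ is a submodule of $B$. By a \emph{pp-formula} we mean a formula
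\[
\varphi(\bar x)=\exists\bar v\,\delta(\bar x,\bar v),
\]
where $\bar x$ is finite and $\delta$ is a conjunction of homogeneous $R$-linear equations, each involving finitely many variables. Both $\bar v$ and the conjunction may be infinite; if both are finite, $\varphi$ is \emph{first-order}. We identify formulas that differ only in the names of variables. If $|\bar x|=n$, the set $\varphi(B)$ of tuples satisfying $\varphi$ in $B$ is a subgroup of $B^n$, and every homomorphism $B\to B'$ maps $\varphi(B)$ into $\varphi(B')$.

For a set $\Sigma$ of pp-formulas, write $A\leq_\Sigma B$ if $A\leq B$ and
\[
\varphi(B)\cap A^n=\varphi(A)\qquad\text{for all }\varphi(x_1,\dots,x_n)\in\Sigma.
\]
Only the inclusion $\subseteq$ ever needs checking. Purity, written $\pleq$, is the case where $\Sigma$ consists of all first-order pp-formulas.

\begin{definition}[{\cite[Definitions 4.6, 4.26 and 4.32]{HMP}}]\
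\begin{enumerate}[(1)]
\item $\Sigma$ is \emph{pleasant} if it consists of formulas $\exists\bar y\,(H\bar y=K\bar x)$, with $H,K$ finite matrices over $R$, and contains $\exists\bar y\,(H\bar y=\bar z)$ along with each of them. In this case $\leq_\Sigma$ is also called pleasant.
\item $A\wleq B$ if $A\leq B$ and the two modules agree, on tuples from $A$, about all formulas $\exists\bar z\bigwedge_{i\in I}\psi_i(\bar x,\bar z)$, where $\bar x,\bar z$ are finite and each $\psi_i$ is a first-order pp-formula.
\item A relation is \emph{E-nice} if it equals $\leq_\Sigma$ where, for some infinite $\lambda\geq\card(R)$, each member of $\Sigma$ is a pp-formula with $\lambda$ bound variables and $\lambda$ equations.
\end{enumerate}
\end{definition}

\subsection{Abstract elementary classes}

An \emph{AEC of modules} is a pair $\mathcal K=(\mathbf K,\st)$, where $\mathbf K\subseteq\rmod$ and $\st$ is a partial order on $\mathbf K$ contained in $\leq$, both invariant under isomorphisms, with the following properties.
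\begin{enumerate}[(1)]
\item \emph{Unions}: the union $A$ of a continuous $\st$-chain $(A_i)$ lies in $\mathbf K$, and $A_i\st A$ for all $i$.
\item \emph{Smoothness}: if in addition $A_i\st B$ for all $i$, then $A\st B$.
\item \emph{Coherence}: if $A\leq B\st C$ and $A\st C$, then $A\st B$.
\item \emph{L\"owenheim--Skolem}: for some $\mu\geq\card(R)+\aleph_0$, every subset $X$ of every $B\in\mathbf K$ is contained in some $A\st B$ with $|A|\leq|X|+\mu$. The least such $\mu$ is $\LS(\mathcal K)$.
\end{enumerate}

An embedding $f:A\to B$ is \emph{strong} if $f(A)\st B$. The class has \emph{amalgamation} if, whenever $A\st B$ and $A\st C$, there are strong embeddings of $B$ and $C$ into one member of $\mathbf K$ that agree on $A$.

Fix $A\in\mathbf K$ and consider pairs $(b,B)$ with $A\leq B\in\mathbf K$ and $b\in B$. Take the equivalence relation generated by identifying $(b,B)$ with $(f(b),B')$ for every strong embedding $f:B\to B'$ fixing $A$ pointwise. The class of $(b,B)$ is the \emph{Galois type} $\gtp(b/A;B)$, and $\mathcal S(A)$ is the collection of these types with $A\st B$. For $\theta\geq\LS(\mathcal K)$, the class is \emph{$\theta$-stable} if $|\mathcal S(A)|\leq\theta$ whenever $|A|=\theta$. It is \emph{stable} if this holds for unboundedly many $\theta$.

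\begin{definition}[{\cite{HMP}}]
$\Lat_R$ consists of the relations $\st$ such that $(\rmod,\st)$ is an AEC and $A\st B$ whenever $A$ is a direct summand of $B$. It is ordered by reverse inclusion, so $\st$ lies \emph{above} $\st'$ if $A\st B$ implies $A\st'B$. The members below $\pleq$ form $\Lat^1_R$, and those above $\pleq$ form $\Lat^2_R$.
\end{definition}

\section{\texorpdfstring{The sublattices $\Lat^1_R$ and $\Lat^2_R$}{The sublattices below and above purity}}\label{general}

\subsection{Stability}

In the next two results, $\mu\geq\card(R)+\aleph_0$ is a cardinal and $\Sigma$ is a set of at most $\mu$ pp-formulas, each with at most $\mu$ bound variables.

\begin{lemma}\label{closure}
If $A\leq_\Sigma B$ and $X\subseteq B$, then there is $C\leq B$ such that $X\subseteq C$, $|C|\leq|X|+\mu$ and $A+C\leq_\Sigma B$.
\end{lemma}

\begin{proof}
For each $\varphi(x_1,\dots,x_n)\in\Sigma$ and each $\bar c\in B^n$ whose coset $\bar c+A^n$ meets $\varphi(B)$, choose a tuple
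\[
\bar d_{\varphi,\bar c}\in(\bar c+A^n)\cap\varphi(B),
\]
together with witnesses in $B$ for $\varphi(\bar d_{\varphi,\bar c})$. The entries of these tuples and witnesses are the values of at most $\mu$ finitary partial functions of $\bar c$. Let $C$ be the closure of $X\cup\{0\}$ under these functions and the module operations. Then $|C|\leq|X|+\mu$.

Suppose $\bar a+\bar c\in\varphi(B)$, where $\varphi\in\Sigma$, $\bar a\in A^n$ and $\bar c\in C^n$. Then $\bar d=\bar d_{\varphi,\bar c}$ is defined and lies in $\varphi(C)$. Moreover $\bar a+\bar c-\bar d\in\varphi(B)\cap A^n=\varphi(A)$. Hence
\[
\bar a+\bar c\in\varphi(A)+\varphi(C)\subseteq\varphi(A+C).\qedhere
\]
\end{proof}

\begin{theorem}\label{stable}
Let $\mathcal K=(\mathbf K,\leq_\Sigma)$ be an AEC of modules such that $D\leq_\Sigma B\in\mathbf K$ implies $D\in\mathbf K$. Then $\mathcal K$ is $\theta$-stable for every infinite $\theta$ with $\theta^\mu=\theta$.
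\end{theorem}

\begin{proof}
Lemma~\ref{closure} with $A=0$ gives $\LS(\mathcal K)\leq\mu<\theta$. Now let $A\in\mathbf K$ have cardinality $\theta$, and fix a free module $F$ with basis $(e_i)_{i<\mu}$.

For each type in $\mathcal S(A)$, choose a representative $(b,B)$ with $A\leq_\Sigma B$, a module $C$ as in Lemma~\ref{closure} for $X=\{b\}$, and an epimorphism $\pi:F\to C$ with $\pi(e_0)=b$. Put
\[
N=\{(a,x)\in A\oplus F\mid a+\pi(x)=0\}.
\]
An element of $N$ is determined by its second coordinate, so $|N|\leq|F|\leq\mu$. Thus there are at most $|A\oplus F|^\mu=\theta$ possibilities for $N$.

It remains to see that $N$ determines the type. If $b',B',C',\pi'$ give the same $N$, then $a+\pi(x)\mapsto a+\pi'(x)$ is a well-defined isomorphism $A+C\to A+C'$ that fixes $A$ and sends $b$ to $b'$. These two modules belong to $\mathbf K$ and are strong in $B$ and $B'$ respectively. Therefore
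\[
\gtp(b/A;B)=\gtp(b/A;A+C)=\gtp(b'/A;A+C')=\gtp(b'/A;B').\qedhere
\]
\end{proof}

\begin{remark}\label{first-order}
If $\Sigma$ is any set of first-order pp-formulas, then ${\leq_\Sigma}\in\Lat^1_R$. Indeed, the union axiom holds because a finite tuple of witnesses lies in one member of the chain. Lemma~\ref{closure} with $A=0$ gives the L\"owenheim--Skolem axiom with $\mu=\card(R)+\aleph_0$. The other axioms are immediate. Finally, direct summands are pure, and $A\pleq B$ implies $A\leq_\Sigma B$.
\end{remark}

\begin{corollary}\label{cor-stable}
Theorem~\ref{main-stable} holds. In part (2), if $\lambda$ witnesses that $\st$ is E-nice, the class is $\theta$-stable for every infinite $\theta$ with $\theta^{2^\lambda}=\theta$.
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{stable} with $\mu=\card(R)+\aleph_0$, which bounds the number of first-order pp-formulas. For (2), a formula of $\Sigma$ is given by $\lambda$ coefficients from $R$, so $|\Sigma|\leq2^\lambda$ and we may take $\mu=2^\lambda$. The equality $\theta^\mu=\theta$ holds for all $\theta=2^\kappa$ with $\kappa\geq\mu$, so the class is stable.
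\end{proof}

\subsection{Amalgamation}

\begin{lemma}\label{AP}
If $\Sigma$ is pleasant, then $(\rmod,\leq_\Sigma)$ has amalgamation.
\end{lemma}

\begin{proof}
By the definition of pleasant, a submodule $A\leq B$ satisfies $A\leq_\Sigma B$ exactly when $HB^n\cap A^m=HA^n$ for every $m\times n$ matrix $H$ that occurs as the left-hand matrix of a formula in $\Sigma$.

Let $A\leq_\Sigma B$ and $A\leq_\Sigma C$. Identify $B$ and $C$ with their copies in $D=(B\oplus C)/\{(a,-a)\mid a\in A\}$, so that $D=B+C$ and $B\cap C=A$. Suppose $H(\bar b+\bar c)\in B^m$, with $\bar b\in B^n$ and $\bar c\in C^n$. Then $H\bar c\in A^m$, so $H\bar c=H\bar a$ for some $\bar a\in A^n$. Hence $H(\bar b+\bar c)=H(\bar b+\bar a)\in HB^n$. Thus $B\leq_\Sigma D$, and by symmetry $C\leq_\Sigma D$.
\end{proof}

It is asked in \cite[Question~4.19]{HMP} whether amalgamation, tameness and the stability bound extend from pleasant sets to all sets of first-order pp-formulas. Theorem~\ref{main-stable}(1) shows that the bound does. Amalgamation does not.

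\begin{example}
Let $R=\Z$ and let $\Sigma$ consist of $\varphi(x)=\exists y\,(4y=2x)$. Every element of $A=\Z/2\Z$ satisfies $\varphi$, so every embedding of $A$ is strong. Embed $A$ in $\Z/4\Z=\langle b\rangle$ and in $\Z/8\Z=\langle c\rangle$. In an amalgam we would have $2b=4c$, and hence $\varphi(b)$. But $\varphi(b)$ fails in $\Z/4\Z$.
\end{example}

\section{\texorpdfstring{The lattice over $\Z$}{The lattice over Z}}\label{integers}

\subsection{\texorpdfstring{The sublattice $\Lat^1_\Z$}{The sublattice below purity}}

The next proof is an instance of Shelah's observation that an AEC is determined by its small models \cite[Chapter~II, \S1]{shelah}.

\begin{proposition}\label{size}
$|\Lat^1_\Z|\leq2^{2^{\aleph_0}}$.
\end{proposition}

\begin{proof}
There are at most $2^{\aleph_0}$ isomorphism types of pairs $A\leq B$ of countable groups. So it suffices to show that two relations ${\st},{\st'}\in\Lat^1_\Z$ that agree on such pairs are equal. We use induction on $\kappa=|B|$. By symmetry, it is enough to assume that $A\st B$ with $\kappa$ uncountable and to prove $A\st'B$.

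By the L\"owenheim--Skolem axiom for purity, we can write $A$ and $B$ as unions of continuous chains $(A_i)_{i<\kappa}$ and $(B_i)_{i<\kappa}$ of pure subgroups of $A$ and of $B$ respectively, with $A_i\leq B_i$ and $|B_i|\leq|i|+\aleph_0<\kappa$. Pure inclusions are strong for both relations. Coherence gives $A_i\st B_i$, so by induction $A_i\st'B_i\st'B$. Smoothness now gives $A\st'B$.
\end{proof}

\begin{proposition}\label{antichain}
$\Lat^1_\Z$ contains an antichain of cardinality $2^{\aleph_0}$.
\end{proposition}

\begin{proof}
For a set $S$ of primes, let $\leq_S$ be the relation defined by the formulas $\exists y\,(py=x)$ with $p\in S$. It lies in $\Lat^1_\Z$ by Remark~\ref{first-order}. For a prime $q$, we have $q\Z\leq_S\Z$ exactly when $q\notin S$, so incomparable sets give incomparable relations. Split the primes into pairs, and take all sets $S$ containing exactly one member of each pair.
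\end{proof}

\subsection{\texorpdfstring{$\Lat_\Z$ is a proper class}{The lattice is a proper class}}

Fix a prime $p$. Put $p^0B=B$ and $p^{\beta+1}B=p(p^\beta B)$, and take intersections at limit ordinals. Every homomorphism $A\to B$ maps $p^\beta A$ into $p^\beta B$. As in \cite{HMP} we use isotype subgroups: for an infinite cardinal $\theta$, write $A\st_\theta B$ if $A\leq B$ and $A\cap p^\beta B=p^\beta A$ for all $\beta\leq\theta$.

\begin{lemma}\label{isotype}
${\st_\theta}\in\Lat_\Z$, and $\LS(\zmod,\st_\theta)\leq\theta$.
\end{lemma}

\begin{proof}
Direct summands are strong, as one sees by applying a retraction. All axioms except unions and L\"owenheim--Skolem are immediate. For these two we use induction on $\beta\leq\theta$, where only the successor step needs an argument.

Let $A$ be the union of a $\st_\theta$-chain $(A_i)$. We show that $A_i\cap p^\beta A=p^\beta A_i$ for all $i$. If $a\in A_i$ and $a=pa'$ with $a'\in p^\beta A$, choose $j\geq i$ with $a'\in A_j$. By induction $a'\in p^\beta A_j$, so $a\in A_i\cap p^{\beta+1}A_j=p^{\beta+1}A_i$.

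Next let $X\subseteq B$. For $\beta<\theta$ and $b\in p^{\beta+1}B$, choose $w_\beta(b)\in p^\beta B$ with $pw_\beta(b)=b$. The least subgroup $A\supseteq X$ closed under all $w_\beta$ has cardinality at most $|X|+\theta$. If $a\in A\cap p^{\beta+1}B$, then $w_\beta(a)\in A\cap p^\beta B$, which equals $p^\beta A$ by induction. Hence $a\in p^{\beta+1}A$.
\end{proof}

The groups in the next lemma are due to E.~A.~Walker \cite{walker}.

\begin{lemma}\label{long}
For every ordinal $\alpha$ there is an abelian group $G_\alpha$ with $p^\alpha G_\alpha\neq0$ that has no nonzero subgroup $D$ with $pD=D$.
\end{lemma}

\begin{proof}
Take generators $x_s$, where $s$ is a finite strictly decreasing sequence of ordinals below $\alpha$, and relations $px_\emptyset=0$ and $px_{s^\frown\beta}=x_s$. The assignment $x_s\mapsto p^{-|s|-1}+\Z$ defines a homomorphism to $\mathbb Q/\Z$, so $x_\emptyset\neq0$. Let $r(s)$ be the last entry of $s$, with $r(\emptyset)=\alpha$. Since $x_s=px_{s^\frown\beta}$ for all $\beta<r(s)$, induction on $r(s)$ gives $x_s\in p^{r(s)}G_\alpha$. In particular $x_\emptyset\in p^\alpha G_\alpha$.

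Sorting the generators by their first entry gives $G_\alpha/\langle x_\emptyset\rangle\cong\bigoplus_{\beta<\alpha}G_\beta$. If $pD=D$, then by induction on $\alpha$ the image of $D$ in each $G_\beta$ is zero. So $D\leq\langle x_\emptyset\rangle$, and $D=pD=0$.
\end{proof}

\begin{theorem}\label{class}
The relations $\st_\theta$, for $\theta$ an infinite cardinal, form a strictly increasing chain in $\Lat_\Z$.
\end{theorem}

\begin{proof}
They clearly form an increasing chain, so it suffices to prove that $\LS(\zmod,\st_\theta)=\theta$. If not, then by Lemma~\ref{isotype} a nonzero $x\in p^\theta G_\theta$ lies in some $A\st_\theta G_\theta$ with $|A|<\theta$. Because $|A|<\theta$, there is $\beta<\theta$ with $p^{\beta+1}A=p^\beta A$. Lemma~\ref{long} gives $p^\beta A=0$, although $x\in A\cap p^\beta G_\theta=p^\beta A$.
\end{proof}

\subsection{Failure of amalgamation}

In this subsection $p$ ranges over all primes.

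\begin{theorem}\label{no-AP}
If ${\st}\in\Lat_\Z$ lies above $\wleq$, then $(\zmod,\st)$ fails amalgamation.
\end{theorem}

\begin{proof}
Let
\[
A=\bigoplus_p\Z/p\Z\ \leq\ M=\prod_p\Z/p\Z,
\]
and note that $pM=\{x\in M\mid x(p)=0\}$. Let $e_p\in A$ be the $p$th unit vector, and let $u=(1,1,\dots)\in M$. Then $u-e_p\in pM$, so there is a countable group $B$ with $A\leq B\leq M$ such that $u\in B$ and $u-e_p\in pB$ for all $p$.

Each finite sum $\bigoplus_{p\leq k}\Z/p\Z$ is a retract of $M$, hence a direct summand of every subgroup of $M$ containing it. These sums therefore form a $\st$-chain, and smoothness gives $A\st B$ and $A\st M$.

Suppose that $f:B\to D$ and $g:M\to D$ are strong embeddings that agree on $A$. Since $M$ is uncountable, there is $x\in M\setminus B$. Choose integers $n_p$ with $x(p)=n_p+p\Z$. As $f(e_p)=g(e_p)$, we have
\[
g(x)-n_pf(u)=g(x-n_pe_p)-n_pf(u-e_p)\in pD\qquad\text{for all }p.
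\]
So $f(u)$ satisfies in $D$ the formula
\[
\varphi(y)=\exists z\bigwedge_p\exists v\,(pv=z-n_py).
\]
Since $f(B)\wleq D$, the element $u$ satisfies $\varphi$ in $B$. A witness $z\in B$ has $z-n_pu\in pM$, and hence $z(p)=x(p)$, for all $p$. Thus $x=z\in B$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baldwin}
J.~T.~Baldwin, \emph{Categoricity}, University Lecture Series 50, American Mathematical Society, 2009.

\bibitem{BM}
J.~Beard and M.~Mazari-Armida, \emph{Stability in abstract classes via set theoretic techniques}, arXiv:2611.33530 (2026).

\bibitem{CP}
R.~Carnevale and G.~Paolini, \emph{$\mu$-abstract elementary classes of modules}, arXiv:2607.12160 (2026).

\bibitem{cox}
S.~Cox, \emph{Kaplansky classes and stability}, arXiv:2608.00905 (2026).

\bibitem{HMP}
T.~Hyttinen, M.~Mazari-Armida and G.~Paolini, \emph{The lattice of abstract elementary classes of modules}, arXiv:2608.19548 (2026).

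\bibitem{maz}
M.~Mazari-Armida, \emph{Some stable non-elementary classes of modules}, J. Symb. Log. \textbf{88} (2023), 93--117.

\bibitem{MT}
M.~Mazari-Armida and J.~Trlifaj, \emph{Deconstructible classes of modules and stability}, arXiv:2512.17799 (2025).

\bibitem{prest}
M.~Prest, \emph{Model Theory and Modules}, London Mathematical Society Lecture Note Series 130, Cambridge University Press, 1988.

\bibitem{shelah}
S.~Shelah, \emph{Classification Theory for Abstract Elementary Classes}, College Publications, 2009.

\bibitem{walker}
E.~A.~Walker, \emph{The groups $P_\beta$}, Symposia Mathematica XIII, Academic Press, 1974, 245--255.

\end{thebibliography}

\end{document}
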